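\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\title{Cyclic homology and the cohomology of representation varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bA}{\bar A}
\newcommand{\bott}{\mathfrak b}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
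\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{abstract}
Ginzburg and Schedler constructed a map from the cyclic homology of an algebra to the equivariant cohomology of its representation varieties. Let $A$ be any smooth algebra in the sense of Cuntz and Quillen, and divide it by the ideal that kills all finite-dimensional modules. We prove that the classes coming from cyclic homology then generate the equivariant cohomology in a stable range, and satisfy only linear relations there.

The main step is a bound, independent of the dimension of the representations, on the order of pole needed to represent a cohomology class of degree one by a differential form.
\end{abstract}

\maketitle
\tableofcontents

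\section{Introduction}

\subsection{}
According to the principle of Kontsevich and Rosenberg \cite{KR}, a geometric structure on a smooth noncommutative algebra $A$ should induce its classical counterpart on every representation variety $\Rep_nA$. For cohomology, this was carried out by Ginzburg and Schedler \cite{GS1,GS2}. They attach to a periodic cyclic homology class $x$ a sequence of classes
\[
\ch_i(x)\in H^i_{\GL_n}(\Rep_nA,\C),
\]
which we call \emph{trace classes}. The paper \cite{GS2} closes with the expectation that these classes reflect the equivariant geometry of $\Rep_nA$. It leaves open how much of the equivariant cohomology they account for.

At the level of forms there is no difficulty: by Procesi's theorem \cite{Pr}, products of traces span all equivariant forms. This says little about cohomology. A trace form may be closed on $n\times n$ matrices merely because of an identity of $n\times n$ matrices, and the degree of the forms needed to represent a class could grow with $n$.

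In this paper we answer the question for all smooth algebras. Let $\bA$ be the quotient of $A$ by the ideal that kills all finite-dimensional modules; it has the same representation varieties as $A$. We show that \emph{on large components of $\Rep_nA$, and in a range of degrees that grows linearly, the equivariant cohomology is a free graded commutative algebra on trace classes of $\bA$} (Theorem \ref{main}). Nothing is assumed about the structure of $A$, and the cohomology need not be pure. Neither smoothness nor the passage to $\bA$ can be dropped.

The proof rests on one feature of smooth algebras: their representation varieties contain many affine lines, obtained from perturbations of small rank. An additive $1$-form is the trace of a noncommutative form once it vanishes on sufficiently many of these lines. This happens when its poles at infinity are bounded independently of $n$. Logarithmic forms have this property, but they miss the classes of Hodge type $(0,1)$. To treat those, we move a class from degree $1$ to degree $3$ by Bott periodicity. There it defines a gerbe, which is canonically trivial along affine lines. Comparing these trivializations gives the required bound.

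We do not prove that distinct elements of $\HP(\bA)$ always have distinct trace classes. The relations among trace classes are shown to be linear, and to be detected already in degrees $0$ and $1$.

\subsection{Earlier work}
The model for our theorem is the description by Atiyah and Bott \cite{AB} of the cohomology of the stack of bundles on a curve. Generation by tautological classes is usually proved through the class of the diagonal \cite{Be}. That method needs a good compactification, and for noncompact spaces it reaches only the pure part of cohomology; see McGerty and Nevins \cite{MN}. Berest and Ramadoss \cite{BR} express the stable homology of the algebra of traces on derived representation schemes in terms of cyclic homology. Their theorem concerns functions rather than topology.

The stable homotopy groups that we use are an analogue for algebras of deformation $K$-theory. Periodicity of the latter was studied for free groups and surface groups by Lawson \cite{La} and Ramras \cite{Ra}. The semigroup of components is studied in \cite{LB}. Other ideas that we borrow are credited where they are used.

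\subsection{Layout of the paper}
In \S\ref{s:prelim} we recall smooth algebras and trace classes, and construct the affine lines. In \S\ref{s:main} we state the main theorem and reduce it to degrees $0$ and $1$. The reduction uses two topological facts, stability and periodicity, which are proved in \S\ref{s:top}.

Section \ref{s:key} is the heart of the paper. It shows that linear relations between traces of short words force linear relations between cohomology classes. In \S\ref{s:low} we deduce the bound on poles and finish the proof. The last section contains examples.

\section{Smooth algebras and trace classes}\label{s:prelim}

\subsection{Smooth algebras}\label{ss:smooth}
We work over $\C$. Throughout, $A$ is a \emph{smooth} algebra. This means that $A$ is unital and finitely presented, and that it is quasi-free: homomorphisms out of $A$ lift along nilpotent extensions or, equivalently, the bimodule $\Om^1A$ is projective. We use three results of Cuntz and Quillen \cite{CQ1,CQ2}.
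\begin{itemize}
\item A quasi-free algebra over a field is hereditary.
\item For any ideal $I$ in any algebra $A$, there is an exact sequence
\begin{equation}\label{conormal}
0\to I/I^2\xrightarrow{\ d\ }A/I\ot_A\Om^1A\ot_AA/I\to\Om^1(A/I)\to0 .
\end{equation}
\item Put $\DR^1A=\Om^1A/[A,\Om^1A]$ and $\mathsf b(a\,da')=[a,a']$. If $A$ is quasi-free, passing to the lowest component of a periodic cycle gives isomorphisms
\begin{equation}\label{X}
\HP_0(A)\cong\ker\bigl(d:A/[A,A]\to\DR^1A\bigr),\qquad
\HP_1(A)\cong\ker\bigl(\mathsf b:\DR^1A\to A\bigr)/dA .
\end{equation}
\end{itemize}

Fix generators $x_1,\dots,x_g$ and relations $r_1,\dots,r_e$. Let $A_{\le m}$ be the span of the words of length at most $m$. The $dx_j$ define a surjection of bimodules $(A\ot A)^g\to\Om^1A$. A splitting of it gives derivations $\nabla_j:A\to A\ot A$, written $\nabla_ja=\nabla_j'a\ot\nabla''_ja$, such that
\begin{equation}\label{nabla}
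da=\sum\nolimits_j\nabla'_ja\cdot dx_j\cdot\nabla''_ja .
\end{equation}
Choose $N_0\ge1$ so that all $r_l$ have degree at most $N_0$ and all $\nabla_jx_i$ lie in $A_{\le N_0}\ot A_{\le N_0}$. Put $N=3N_0$.

\subsection{Representation varieties}
Modules are finite-dimensional unless we say otherwise. We write a module as a homomorphism $X:A\to\End V$ and identify it with the tuple $(X(x_j))\in(\End V)^g$. We assume that a nonzero module exists.

The varieties $\Rep_nA$ are smooth and affine. Their connected components $\Rep_\alpha$ form a commutative monoid under direct sum. Let $M_\alpha$ denote the stack $[\Rep_\alpha/\GL_n]$, and also the corresponding homotopy quotient. Thus $H^*(M_\alpha)=H^*_{\GL_n}(\Rep_\alpha,\C)$. Put $M=\coprod_\alpha M_\alpha$.

Tangent vectors at $X$ are derivations $\xi:A\to\End V$. Each $\delta\in(\End V)^g$ gives one:
\[
\xi_\delta(a)=\sum\nolimits_jX(\nabla_j'a)\,\delta_j\,X(\nabla''_ja).
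\]
By \eqref{nabla}, every derivation $\xi$ equals $\xi_\delta$ for $\delta_j=\xi(x_j)$. When $\delta_j=u$ and the other entries of $\delta$ vanish, we write $\xi^j_u$ for $\xi_\delta$.

\begin{lemma}\label{lines}
Suppose that $\delta_jX(a)\delta_k=0$ for all $j,k$ and all $a\in A_{\le N}$. Then the line $X+\C\xi_\delta$ lies in $\Rep_nA$.
\end{lemma}

\begin{proof}
Expand $r_l(X+s\xi_\delta)$ in powers of $s$. The linear term vanishes because $\xi_\delta$ is a derivation. Each higher term is a sum of products containing a factor $\delta_jX(a)\delta_k$ with $a\in A_{\le3N_0}$.
\end{proof}

Let $\bA=A/I$, where $I$ is the intersection of the kernels of all modules. Write $\bA_{\le m}$ for the image of $A_{\le m}$.

\begin{lemma}
The algebra $\bA$ is quasi-free. In particular, \eqref{X} holds for $\bA$.
\end{lemma}

\begin{proof}
Let $a\in I$, and let $X,Y$ be modules. A derivation $A\to\Hom(Y,X)$ defines an extension of $Y$ by $X$, so it kills $a$. Hence $\nabla_ja$ acts by zero on all bimodules $\Hom(Y,X)$, that is, $\nabla_ja=0$ in $\bA\ot\bA$. So the map $d$ in \eqref{conormal} is zero, and $\Om^1\bA$ is projective.
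\end{proof}

\subsection{Trace classes}
Let $t$ be the tautological matrix-valued function on $\mathfrak{gl}_n$. The Tsygan map of \cite[\S5.3]{GS2}, followed by evaluation and trace, is
\begin{equation}\label{E}
a_0\,da_1\cdots da_p\longmapsto\int_{\Delta^p}\tr\bigl(X(a_0)\,e^{s_0t}\,dX(a_1)\,e^{s_1t}\cdots dX(a_p)\,e^{s_pt}\bigr)\,ds .
\end{equation}
It carries the Connes and Hochschild differentials to the two differentials of the Cartan complex of $\Rep_nA$; see \cite[\S\S5.4, 8.2]{GS2}. (The identities are stated there modulo scalars, but the computation does not use this.) We apply \eqref{E} to $\bA$ and separate Cartan degrees. This gives maps
\[
\ch_i:\HP_i(\bA)\to H^i(M),\qquad i\ge0,
\]
where $\HP_i$ depends only on the parity of $i$. In terms of \eqref{X}, one has $\ch_0(a)=\tr a$ and $\ch_1(\eta)=[\tr\eta]$.

Call a class $c$ on $M$ \emph{additive} if $c(X\oplus Y)=c(X)+c(Y)$ for all families of modules $X,Y$. Trace classes are additive. Tensoring a family with a line bundle $L$ adds a scalar to $t$. So \eqref{E} gives, with the appropriate normalization of $c_1$,
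\begin{equation}\label{twist}
\ch(x)(X\ot L)=\ch(x)(X)\cdot e^{c_1(L)} .
\end{equation}

\section{Main results}\label{s:main}

\subsection{The stable cohomology}
For $i=0,1$ put $P_i=\HP_i(\bA)/\ker(\ch_i)$, and set $P_{i+2}=P_i$.

\begin{theorem}\label{main}
Let $A$ be a smooth algebra.

\textup{(i)} The spaces $P_i$ are finite-dimensional, and every $\ch_i$ factors through $P_i$.

\textup{(ii)} There is a module $\sigma$ with the following property. If $m\ge1$ and $\Rep_\alpha$ contains a module of the form $X\oplus\sigma^{\oplus m}$, then the trace classes define a homomorphism of graded algebras
\[
\Sym\Bigl(\bigoplus\nolimits_{i\ge1}P_i[-i]\Bigr)\longrightarrow H^*_{\GL_n}(\Rep_\alpha,\C)
\]
which is bijective in degrees at most $m$.

\textup{(iii)} For such $\alpha$ and $1\le i\le m$, integration of trace classes gives $P_i\cong\Hom(\pi_iM_\alpha,\C)$.
\end{theorem}

Here $\Sym$ denotes the free graded commutative algebra. Components as in (ii) will be called \emph{$m$-large}.

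\subsection{Reduction to degrees $0$ and $1$}\label{ss:red}
We need two facts from topology.

\begin{proposition}\label{stab}
There is a module $\sigma$ such that, for every $m$-large $\alpha$ and every $\beta$, the direct sum map $M_\alpha\to M_{\alpha+\beta}$ is an isomorphism on $\pi_i$ for $i\le m+1$.
\end{proposition}

For $i\ge1$, let $K_i=\pi_iM_\alpha$ with $\alpha$ $i$-large. Let $K_0$ be the group completion of the monoid of components.

For $m$-large $\alpha$, the sum $M_\alpha\times M_\alpha\to M_{2\alpha}$ makes the $m$-th Postnikov section of $M_\alpha$ a homotopy commutative and associative $H$-space. The integral homology of $M_\alpha$ is of finite type, so the $K_i$, $i\ge1$, are finitely generated abelian groups. By the Milnor--Moore theorem, each $\lambda\in\Hom(K_i,\C)$ is induced by a unique additive class $c_\lambda\in H^i(M)$, and
\begin{equation}\label{MM}
\Sym\Bigl(\bigoplus\nolimits_{i\ge1}\Hom(K_i,\C)[-i]\Bigr)\to H^*(M_\alpha)\quad\text{is bijective in degrees}\le m .
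\end{equation}

For a finite complex $T$, let $K_A(T)$ be the group completion of the monoid $[T,M]$ of homotopy classes of families of modules on $T$. It is a module over $K(T)$, and the reduced group $\tilde K_A(S^i)$ is $K_i$. Thanks to the $H$-space structure, $\tilde K_A(T\wedge T')$ is the group of classes on $T\times T'$ that vanish on $T\vee T'$. Let $\bott=[L]-1\in\tilde K(S^2)$ be the Bott element.

\begin{proposition}\label{bott}
Multiplication by $\bott$ is an isomorphism $K_i\to K_{i+2}$ for all $i\ge0$.
\end{proposition}

The link with cyclic homology is the following theorem.

\begin{theorem}\label{low}
\textup{(i)} Every additive locally constant function on $M$ equals $\tr a$ for some $a\in\bA_{\le N+2}$ with $da=0$ in $\DR^1\bA$.

\textup{(ii)} There is an integer $k$, depending only on the data chosen in \S\ref{ss:smooth}, such that every additive class in $H^1(M)$ is represented by $\tr\sum_ja_j\,dx_j$, where $a_j\in\bA_{\le N+k}$ and $\sum_j[a_j,x_j]=0$.
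\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the period maps $\HP_i(\bA)\to\Hom(K_i,\C)$. By \eqref{twist}, the period of $\ch_{i+2}(x)$ on $\bott y$ is the period of $\ch_i(x)$ on $y$, up to a nonzero constant. By Proposition \ref{bott}, the period maps in degrees $i$ and $i+2$ are therefore identified. They are surjective for $i=0,1$ by Theorem \ref{low} and \eqref{X}. An additive class is determined by its periods. So $\ch_i$ factors through $P_i$, and $P_i\cong\Hom(K_i,\C)$ for all $i$. This proves (i) and (iii), and (ii) follows from \eqref{MM}.
\end{proof}

\section{Stability and periodicity}\label{s:top}

\subsection{A rank estimate}
For $a\in A$ and an irreducible closed subset $Z\subset\Rep_\alpha$, let $\rk_Za$ be the generic rank of $X(a)$ on $Z$. Write $\rk_\alpha a$ when $Z=\Rep_\alpha$. The use of tangent spaces to rank loci below is in the spirit of \cite{CB}.

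\begin{lemma}\label{rank}
For each $l$ there is $\varepsilon>0$ such that $\codim Z+\rk_Za\ge\varepsilon\rk_\alpha a$ for all $a\in A_{\le l}$ and all $\alpha$ and $Z$.
\end{lemma}

\begin{proof}
We first show that a very general $X\in Z$ has the following property. For every $m$ and every $b\in A_{\le m}$, the map
\begin{equation}\label{normal}
\delta\mapsto\xi_\delta(b)\in\Hom\bigl(\ker X(b),\coker X(b)\bigr)\quad\text{has rank}\le\codim Z+\dim A_{\le m}.
\end{equation}
Consider the varieties $\{(X',b)\in Z\times A_{\le m}:\rk X'(b)\le r\}$, for all $m$ and $r$. Choose $X$ outside the images of their components that do not dominate $Z$. Then, for any $b\in A_{\le m}$, the locus $\{X'\in Z:\rk X'(b)\le\rk X(b)\}$ has dimension at least $\dim Z-\dim A_{\le m}$ at $X$. A vector $\xi$ tangent to this locus satisfies $\xi(b)\ker X(b)\subset\operatorname{im}X(b)$. This gives \eqref{normal}.

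Suppose the lemma fails. Then there are $a_\nu,\alpha_\nu,Z_\nu$ such that $m_\nu=\rk_{\alpha_\nu}a_\nu$ exceeds $\nu(\codim Z_\nu+\rk_{Z_\nu}a_\nu)$. The last bracket cannot vanish, so $m_\nu\to\infty$. Choose very general $X_\nu\in Z_\nu$, acting on $V_\nu$. Fix a nonprincipal ultrafilter, along which all limits will be taken. Let $F$ be the ultrapower of $\C$. Elements of $A_F=A\ot F$ are represented by sequences $(b_\nu)$ of bounded degree. The set
\[
J=\{b\in A_F:\ \rk X_\nu(b_\nu)=o(m_\nu)\}
\]
is a two-sided ideal that contains $a=(a_\nu)$.

We claim that $\nabla_jb\in J\ot A_F+A_F\ot J$ for $b\in J$. If not, write $\nabla_jb$ as $\sum_ip_i\ot q_i$ plus terms with a factor in $J$, where the $p_i$ are linearly independent modulo $J$ and $q_1\notin J$. We drop $\nu$ and $X_\nu$ from the notation. There are a subspace $V'\subset\ker b$ and a quotient $V''$ of $\coker b$, both of dimension $\dim V-o(m_\nu)$, on which the terms with a factor in $J$ contribute nothing. By \eqref{normal}, the map $u\mapsto\sum p_iuq_i\in\Hom(V',V'')$ has rank $o(m_\nu)$. As $q_1\notin J$, we can pick $v'\in V'$ and a covector $w$ with $wq_1v'=1$. Take $u=v\ot w$ with $v$ arbitrary, and evaluate at $v'$. We find that $\sum(wq_iv')p_i\in J$, a contradiction.

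By the claim, \eqref{nabla} and \eqref{conormal}, we have $J=J^2$. Since $A_F$ is hereditary, $J$ is a projective left module. Projective modules over a hereditary ring are direct sums of finitely generated ones \cite{Al}. So $a$ lies in a finitely generated summand $Q$ of $J$, and $JQ=Q$. Let $p_i\in Q$ and $f_i:Q\to A_F$ be dual bases. The matrix $e=(f_j(p_i))$ is idempotent and has entries in $J$. Moreover $a=c\,e\,p$, where $p$ is the column $(p_i)$ and $c$ is a row over $A_F$. The rank of the idempotent $e_\nu$ is constant on $\Rep_{\alpha_\nu}$. Therefore $m_\nu\le\rk X_\nu(e_\nu)=o(m_\nu)$, which is absurd.
\end{proof}

\subsection{Proof of Proposition \ref{stab}}
Choose a module $\sigma$ on which the finite-dimensional space $\bA_{\le N+1}$ acts faithfully. Let $X$ and $Y$ be modules on $V$ and $U$. Call a linear map $\iota:U\to V$ \emph{free} if the map
\[
\bA_{\le N+1}\ot U\to V,\qquad a\ot u\mapsto X(a)\iota(u),
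\]
is injective.

Let $\alpha$ be $m$-large, so that $\rk_\alpha a\ge m$ for every nonzero $a\in\bA_{\le N+1}$. By Lemma \ref{rank}, the pairs $(X,\iota)\in\Rep_\alpha\times\Hom(U,V)$ that kill a given nonzero tensor form a subset of codimension at least $\varepsilon m$. So the non-free pairs have codimension at least $\varepsilon m-C_Y$, where $C_Y=\dim(\bA_{\le N+1}\ot U)$.

Let $W_\alpha$ be the stack of triples $(X,\iota,w)$, with $X\in M_\alpha$, $\iota$ free, and $w:V\to U$ such that
\[
wX(a)\iota=Y(a)\qquad\text{for all }a\in A_{\le N+1}.
\]
It is an affine bundle over the stack of free pairs. Hence the projection $p:W_\alpha\to M_\alpha$ is an isomorphism on $\pi_i$ for $i\le2(\varepsilon m-C_Y)-2$.

Given such a triple, let $\zeta$ be the derivation $a\mapsto X(a)\iota-\iota Y(a)$, and put $\delta_j=\zeta(x_j)w$. We have $wX(a)\zeta(x_j)=0$ for $a\in A_{\le N}$. By Lemma \ref{lines}, $X_s=X-s\xi_\delta$ is a module for all $s$. By \eqref{nabla},
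\[
\xi_\delta(x_i)\iota=\sum\nolimits_jX(\nabla'_jx_i)\,\zeta(x_j)\,Y(\nabla''_jx_i)=\zeta(x_i).
\]
So $\iota$ embeds $Y$ as a submodule of $X_1$. Put $r(X,\iota,w)=X_1/Y$, and consider the maps
\[
W_\alpha\xrightarrow{\ j\ }W_{\alpha+Y}\xrightarrow{\ r\ }M_\alpha\xrightarrow{\ \oplus Y\ }M_{\alpha+Y},\qquad
j(X,\iota,w)=\bigl(X\oplus Y,(\iota,1),(0,1)\bigr).
\]
For a triple in the image of $j$, the perturbation $\xi_\delta$ maps $U$ to $V$ and kills $V$. So $X$ is a submodule of the perturbed module, complementary to the image of $(\iota,1)$. This gives $rj=p$. Since $W_{\alpha+Y}$ is connected, it also shows that $r$ lands in $M_\alpha$. The composite of the last two maps is homotopic to $p$: follow the path $X_s$, then scale the extension to zero. Hence $\oplus Y$ is an isomorphism on $\pi_i$ in the range above.

Now let $Y\in\Rep_\beta$. For large $l$ there is a free map from $Y$ to $\sigma^{\oplus l}$, so the construction gives $\beta+\beta'=l\sigma$ for some $\beta'$. In the chain
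\[
M_\alpha\to M_{\alpha+\beta}\to M_{\alpha+l\sigma}\to M_{\alpha+\beta+l\sigma},
\]
both twofold composites are iterates of $\oplus\sigma$. So the first map is an isomorphism on $\pi_i$ for $i\le2(\varepsilon m-C_\sigma)-2$. It remains to replace $\sigma$ by a multiple. \qed

\subsection{Proof of Proposition \ref{bott}}
We combine Atiyah's rotation trick \cite{At} with an index map defined by quantization. Almost multiplicative maps are used in a similar way in $E$-theory; compare \cite{DL}.

Present $A$ as a quotient of the free nonunital algebra on $x_0,\dots,x_g$, with $x_0\mapsto1$, by an ideal $J$ with finitely many generators $r$. Idempotents lift along nilpotent extensions, and $A$ is quasi-free. So there are polynomials $p_i\equiv x_i\pmod J$ with $r(p)\in J^2$. Let $X$ be a tuple in a $C^*$-algebra with $\|X\|\le R$ and $\|r(X)\|=\epsilon$. Then
\[
\|p(X)-X\|\le C\epsilon,\qquad\|r(p(X))\|\le C\epsilon^2,
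\]
with $C$ depending only on $R$. For small $\epsilon$, the iterates of $p$ converge to an exact solution $\rho(X)$ of the relations. The map $\rho$ is continuous, fixes exact solutions, and commutes with $*$-homomorphisms.

For $z\in\mathbb P^1=S^2$, let $\Pi_z$ be the orthogonal projection onto the line $z^{\ot(l-1)}\subset\Sym^{l-1}\C^2$. The Berezin--Toeplitz maps
\[
T_l:C(S^2)\to\Mat_l(\C),\qquad T_l(f)=l\int f(z)\,\Pi_z\,dz,
\]
are unital and completely positive, and $\|T_l(ff')-T_l(f)T_l(f')\|\to0$ as $l\to\infty$ \cite{BMS}.

A family on $T\times S^2$ is given by a possibly nonunital homomorphism $X:A\to\Mat_n(C(T\times S^2))$. For large $l$, the tuple $q_l(X)=\rho(T_lX)$ is a family on $T$. Applying this to homotopies as well, we get a homomorphism
\[
q:K_A(T\times S^2)\to\prod\nolimits_lK_A(T)\Big/\bigoplus\nolimits_lK_A(T).
\]
It is natural in $T$ and $K(T)$-linear. The Hopf bundle $L$ is given by a projection in $\Mat_2(C(S^2))$, which $T_l$ sends to $\frac l{l+1}$ times the projection onto $\Sym^l\C^2$. So, for a family $X$ on $T$, we have $q_l(X\boxtimes1)=lX$ and $q_l(X\boxtimes L)=(l+1)X$. Thus $q(y\boxtimes\bott)$ is the constant sequence $y$, and multiplication by $\bott$ is injective.

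Let $y\in\tilde K_A(S^i\wedge S^2)$. The flip of $S^2\wedge S^2$ has degree one, so it fixes $y\boxtimes\bott$. Applying $q$ along either of the last two spheres therefore gives the same result. This says that $y=q_l(y)\boxtimes\bott$ for large $l$, which proves surjectivity. \qed

\section{Linear relations between traces}\label{s:key}

\subsection{The statement}
We treat two cases together, indexed by $q\in\{0,1\}$.
\begin{itemize}
\item For $q=0$, let $B=C$ be a point, and let $D=0$.
\item For $q=1$, let $B$ be a smooth projective curve, $D\ne0$ an effective divisor, and $C=B\smallsetminus D$.
\end{itemize}
A family $Y:C\to\Rep_nA$ has \emph{poles bounded by $D$} if the entries of all $Y(x_j)$ lie in $H^0(B,\cO(D))$. For $\lambda\in\Hom(K_q,\C)$, let $\lambda(Y)$ denote the image of $Y^*c_\lambda\in H^q(C)$ in
\[
\gr^0_FH^q(C)=H^q(B,\cO),
\]
where $F$ is Deligne's Hodge filtration \cite{De}.

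\begin{proposition}\label{key}
There is an integer $k\ge N+2$, depending only on the data chosen in \S\ref{ss:smooth}, with the following property. Let $Y_1,\dots,Y_s$ be families with poles bounded by $D$, and let $f_i\in H^0(B,\cO((N+2)D))$. Suppose that
\[
\sum\nolimits_if_i\tr Y_i(a)=0\qquad\text{for all }a\in A_{\le N+2}.
\]
Then $\sum_if_i\,\lambda(Y_i)=0$ in $H^q(B,\cO(kD))$, for every $\lambda\in\Hom(K_q,\C)$.
\end{proposition}

The rest of \S\ref{s:key} is devoted to the proof. For $q=0$ the idea is as follows. The numbers $\lambda(Y_i)$ behave like the weights of a line bundle on $M$ at the module $\bigoplus Y_i\ot Y_i^*$. A line bundle has a canonical connection along any affine space, and we compare it with an invariant connection. For $q=1$ we do the same over $B$, one cohomological degree higher.

\subsection{Gerbes from Hodge theory}\label{ss:gerbe}
For a smooth variety $Z$ with a simple normal crossings divisor $\partial$, put $E(Z,\partial)=R\Gamma(Z,\Om^1(\log\partial))$. A proper morphism of such pairs that is an isomorphism on interiors induces a quasi-isomorphism on $E$; see \cite[Theorem 31.1(i)]{MP}. So $E$ is a functor, with values in the derived $\infty$-category, on the category of pairs with these morphisms inverted. By resolution of singularities, a morphism in this category to a proper pair is just a morphism of interiors.

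For a smooth variety $Z$, define $E(Z)$ using a compactification. Define $E(M_\alpha)$ using the nerve of the action of $\GL_n$ on $\Rep_\alpha$. By \cite{De},
\[
H^{q+1}E(M_\alpha)=\gr^1_FH^{q+2}(M_\alpha).
\]

By a \emph{chart} we mean a smooth $B$-scheme $Z$ with a morphism $Z|_C\to\Rep_\alpha$. A morphism of charts is a $B$-morphism together with an isomorphism of the two families of modules on the source, over $C$. Let $\partial$ be the reduced preimage of $D$ in $Z$. We get maps, natural in the chart,
\begin{equation}\label{pull}
E(M_\alpha)\to E(Z|_C)\to E(Z,\partial)\to R\Gamma(Z,\Om^1_{Z/B}).
\end{equation}
Hence a cocycle $c$ of degree $q+1$ in $E(M_\alpha)$ defines on each chart an $\Om^1_{Z/B}$-torsor if $q=0$, and an $\Om^1_{Z/B}$-gerbe if $q=1$. These are compatible with morphisms of charts. We say ``gerbe'' in both cases.

Suppose that a chart has a section $z$. A \emph{connection} on $(Z,z)$ is an isomorphism class of trivializations of the induced $z^*\Om^1_{Z/B}$-gerbe on $B$. Connections pull back along morphisms that preserve sections. They form a torsor under $H^q(B,z^*\Om^1_{Z/B})$.

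Suppose that $Z$ is a vector bundle and $z$ is its zero section. Then $E(C)\to E(Z|_C)$ is a quasi-isomorphism, and its composite with \eqref{pull} factors through $R\Gamma(B,\Om^1_{B/B})=0$. So $(Z,z)$ has a \emph{canonical connection}. It is preserved by all morphisms of charts that are linear maps of vector bundles.

\subsection{A smooth model}
Add to the $Y_i$ the constant family $\sigma^{\oplus3}$, with coefficient $f_i=0$. We also write $Y_i$ for the underlying vector space of $Y_i$. Put
\[
V_0=\bigoplus\nolimits_i\End Y_i,\qquad
V=V_0\ot\bigl(\cO\oplus\cO(-D)\bigr)=\bigoplus\nolimits_iY_i\ot U_i,\qquad
U_i=Y_i^*\ot\bigl(\cO\oplus\cO(-D)\bigr).
\]
Let $X$ be the action of $A$ on $V|_C$ by left multiplication. It is a family in a $3$-large component $\alpha$, and $X(x_j)\in H^0(B,(\End V)(D))$. The reductive group scheme $\cH=\prod\GL(U_i)$ over $B$ acts on $V$ and commutes with $X$.

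Embed $C\times\Rep_\alpha$ in the total space of $(\End V)^g(-m_0D)$ by $X'\mapsto X'-X$.

\begin{lemma}
For a suitable $m_0\ge0$, depending only on the data chosen in \S\ref{ss:smooth}, the closure of $C\times\Rep_\alpha$ is smooth over $B$ along the zero section.
\end{lemma}

\begin{proof}
This is a uniform case of N\'eron smoothening \cite[\S3]{BLR}. Write the relations as $r(X+\delta)=r'(\delta)+Q(\delta)$, with $r'$ linear and $Q$ of order at least two. The kernel of $(A\ot A)^g\to\Om^1A$ is generated by the differentials of the relations. Hence
\[
\delta-\xi_\delta=s(r'(\delta))
\]
for an operator $s$ given by a fixed matrix over $A\ot A$. The coefficients of $s\circ Q$ have poles bounded by $m_0D$, where $m_0$ depends only on $N_0$ and this matrix.

Work at a point of multiplicity $d$ in $D$, with local parameter $\tau$. Choose a local basis $\ell_1,\dots,\ell_c$ of the subbundle of $((\End V)^g)^\vee$ that annihilates $T_X\Rep_\alpha$ over $C$. On $\Rep_\alpha$ we have $\ell_i(\delta)+\ell_i(sQ(\delta))=0$. Substitute $\delta=\tau^{m_0d}u$ and divide by $\tau^{m_0d}$. We get regular equations in $u$ with linear terms $\ell_i(u)$. Near the zero section they define a smooth $B$-scheme of relative dimension $\dim\Rep_\alpha$. It contains our closure, so the two agree there.
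\end{proof}

Let $\cY$ be the smooth locus of the closure. It is a chart with a section, and $\cH$ acts on it by conjugation, fixing the section.

\subsection{Two invariants}
Choose a line in each $Y_i^*\ot\cO\subset U_i$ that is spanned by a basis vector of $Y_i^*$. Let $\mathbb T\subset\cH$ be the constant torus that scales these lines, and let $e_i$ be the standard basis of its Lie algebra.

By Proposition \ref{bott}, $\lambda\circ\bott^{-1}$ defines an additive class in $H^{q+2}(M_\alpha)$. By additivity, its pull-back to $C\times B\mathbb T$ is, up to a nonzero constant,
\begin{equation}\label{weights}
\sum\nolimits_iY_i^*c_\lambda\ot c_1(L_i)\ \in\ H^q(C)\ot H^2(B\mathbb T)=H^{q+2}(C\times B\mathbb T),
\end{equation}
where the $L_i$ are the tautological line bundles on $B\mathbb T$. The whole of this group lies in $F^1$. Morphisms of mixed Hodge structures are strict, so some class in $F^1H^{q+2}(M_\alpha)$ pulls back to \eqref{weights}. We apply \S\ref{ss:gerbe} to a cocycle $c$ that represents its image in $\gr_F^1$.

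The gerbe along the section of $\cY$ is $\cH$-equivariant. Since $\cH$ is reductive and $\dim B=q$, coherent sheaves on $[B/\cH]$ have no cohomology in degree $q+1$. So the gerbe has an equivariant trivialization. Fix one, and call it $\theta$.

\emph{The invariant $\kappa$.} Put $k=m_0+2N+7$. Let $\Xi$ be a finite-dimensional $\C$-subspace of sections of $(\End V)^g$ with poles bounded by $(k-m_0-1)D$. Suppose that $X+\Xi\subset\Rep_\alpha$ over $C$. Then we have a morphism of charts $\Xi\ot\cO(-kD)\to\cY$, which sends the fibres over $D$ to the zero section. Subtracting the canonical connection from the pull-back of $\theta$ gives a linear map
\[
\kappa:\Xi\to H^q(B,\cO(kD)).
\]
By naturality of the canonical connection, $\kappa(\xi)$ does not depend on the space $\Xi$ that contains $\xi$. Since $\theta$ is equivariant,
\begin{equation}\label{inv}
\kappa(h\xi h^{-1})=\kappa(\xi)\qquad\text{for }h\in\cH(B).
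\end{equation}

\emph{The invariant $\mu$.} Put $m_1=m_0+2$. Let $\cG$ be the open part of the total space of $(\End V)(-m_1D)$ that consists of those $\phi$ for which $1+\phi$ is invertible. Regard it as a chart with the constant family $X$. It has two $\cH$-equivariant morphisms of charts. One is the projection to $B$. The other is the orbit map
\[
\cG\to\cY,\qquad\phi\mapsto(1+\phi)X(1+\phi)^{-1},
\]
with the isomorphism $1+\phi$. The gerbe on the chart $B$ has a unique trivialization, since $\Om^1_{B/B}=0$. Subtract its pull-back from the pull-back of $\theta$. We obtain
\[
\mu\in H^q\bigl(B,\ ((\End V)^\vee)^{\cH}(m_1D)\bigr).
\]
A section $\phi$ of $\End V$ with poles bounded by $(k-m_1)D$ then has a value $\mu(\phi)\in H^q(B,\cO(kD))$.

\begin{lemma}\label{mu}
\textup{(i)} Suppose that the partial trace of $\phi$ over $U_i$ is $f_i\cdot\mathrm{Id}_{Y_i}$ for each $i$. Then $\mu(\phi)=\sum_if_i\lambda(Y_i)$, up to a nonzero constant.

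\textup{(ii)} Suppose that $\phi X(a)\phi=0$ for $a\in A_{\le1}$. Then $\mu(\phi)=\kappa([\phi,X])$.
\end{lemma}

\begin{proof}
(i) An $\cH$-invariant functional on $\End V$ factors through the partial traces. So $\mu(\phi)=\sum f_i\,\mu(e_i)$, where $\mu(e_i)\in H^q(B,\cO(m_1D))$. Restrict to the subscheme of $\cG$ on which $1+\phi\in\mathbb T$. There the orbit map factors through the section of $\cY$. So both trivializations come from $B$, along two morphisms of charts that differ by the tautological element of $\mathbb T$. Their difference is induced by the component in $H^q(B\times\mathbb T,\Om^1_{B\times\mathbb T/B})$ of the pull-back of $c$ to the nerve of $\mathbb T$. The corresponding component of $c_1(L_i)$ is a constant multiple of $dz_i/z_i$. Now apply \eqref{weights}.

(ii) We have $(1+s\phi)X(1+s\phi)^{-1}=X+s[\phi,X]$. Thus the chart $\cO(-kD)$ used to define $\kappa([\phi,X])$ is isomorphic to the chart $\cO(-kD)$ with the constant family, mapped to $\cY$ through $\cG$ by $s\mapsto s\phi$. On the latter chart the canonical connection is the one pulled back from $B$, by naturality with respect to the map to the zero bundle.
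\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $v=\sum_i\mathrm{Id}_{Y_i}\in V_0$, let $w=\sum_if_i\tr_{Y_i}$ be a covector on $V_0$, and put $u=v\ot w$. By hypothesis,
\begin{equation}\label{orth}
wX(a)v=0\qquad\text{for }a\in A_{\le N+2}.
\end{equation}
Over $C$ we have $V=V_0\oplus V_0$. For an operator $y$ on $V_0$, let $y_{ab}$ be the operator on $V$ with $y$ in block $(a,b)$ and zero elsewhere. The operator $\phi=u_{11}$ satisfies both hypotheses of Lemma \ref{mu}. So it suffices to prove that $\kappa([\phi,X])=0$.

Let $\mathcal U$ be the $\C$-span of all blocks of the operators $X(a)uX(a')$, for $a,a'\in A_{\le1}$. By \eqref{orth} and Lemma \ref{lines}, the space $\Xi=\{\xi_\delta:\delta\in\mathcal U^g\}$ satisfies $X+\Xi\subset\Rep_\alpha$. Its elements have poles bounded by $(N+2N_0+5)D$. So $\kappa_j(y)=\kappa(\xi^j_y)$ is a linear function of $y\in\mathcal U$.

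Let $h_j$ be the operator on $V_0$ of \emph{right} multiplication by $\bigoplus_iY_i(x_j)$. It commutes with $X$, and
\[
h_jv=X(x_j)v,\qquad wh_j=wX(x_j).
\]
Let $(h,y)$ be either $(h_j,u)$ or $(1,uh_j)$. The operator $h$ has poles bounded by $D$, so $h_{12}$ is regular on $B$. Thus $1+zh_{12}\in\cH(B)$ for $z\in\C$. We compute
\[
(1+zh_{12})\,y_{21}\,(1-zh_{12})=y_{21}+z\bigl((hy)_{11}-(yh)_{22}\bigr)-z^2(hyh)_{12}.
\]
All terms lie in $\mathcal U$. By \eqref{inv}, the value of $\kappa_j$ on this expression is independent of $z$. Hence $\kappa_j((hy)_{11})=\kappa_j((yh)_{22})$. The two choices of $(h,y)$ give
\[
\kappa_j((h_ju)_{11})=\kappa_j((uh_j)_{22})=\kappa_j((uh_j)_{11}).
\]
The derivation $[\phi,X]$ takes the value $(uh_j-h_ju)_{11}$ on $x_j$. Therefore
\[
\kappa([\phi,X])=\sum\nolimits_j\kappa_j\bigl((uh_j-h_ju)_{11}\bigr)=0.\qquad\qed
\]

\section{Proof of Theorem \ref{low}}\label{s:low}

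\subsection{Degree zero}
Let $\lambda$ be an additive locally constant function. By Proposition \ref{key} with $q=0$, the rule $\tr Y\mapsto\lambda(Y)$ defines a linear functional on the span of the traces of modules in $(A_{\le N+2})^*$. It is given by evaluation at some $a\in A_{\le N+2}$.

The function $\tr a$ is locally constant. So, for all $X$ and $u$,
\[
0=\tr\xi^j_u(a)=\tr\bigl(u\,X(\nabla_j''a\cdot\nabla'_ja)\bigr).
\]
Thus $\nabla_j''a\cdot\nabla'_ja=0$ in $\bA$. By \eqref{nabla}, $da=0$ in $\DR^1\bA$. This proves part (i).

\subsection{A uniform bound on poles}
Fix $\lambda\in\Hom(K_1,\C)$, and let $k$ be as in Proposition \ref{key}. An \emph{arc} is a point of $\Rep_\alpha$ over $\C(\!(\tau)\!)$. Its \emph{order} $d\ge0$ is the largest order of pole of an entry of the $X(x_j)$. Call a closed algebraic $1$-form \emph{moderate} if its pull-back to each arc has a pole of order at most $1+kd$. Call a regular function moderate if its pull-back has a pole of order at most $kd$. We use the same terms on products of components.

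Choose a smooth projective compactification $R$ of $\Rep_\alpha$, with simple normal crossings boundary $\partial$, on which $1$ and the entries of the $X(x_j)$ generate an invertible sheaf $\cO(D_R)$. Moderate functions are sections of $\cO(kD_R)$. An exact moderate form is the differential of a moderate function. So the moderate forms on $\Rep_\alpha$ form a finite-dimensional space.

\begin{proposition}\label{moderate}
On every $\Rep_\alpha$, the class $c_\lambda$ is represented by a $\GL_n$-invariant moderate form.
\end{proposition}

\begin{proof}
We may assume that $\dim R>0$. Let $B\subset R$ be a general complete intersection curve of large multidegree, and put $D=D_R|_B$. By Serre vanishing and duality, the restriction
\[
H^1(R,\cO(kD_R))\to H^1(B,\cO(kD))
\]
is injective. Let $Y$ be the tautological family on $C=B\cap\Rep_\alpha$.

Choose modules $Y_i$ whose traces form a basis of the span of all traces in $(A_{\le N+2})^*$, and choose dual elements $a_i\in A_{\le N+2}$. Then
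\[
\tr Y=\sum\nolimits_i\tr Y(a_i)\cdot\tr Y_i\qquad\text{on }A_{\le N+2}.
\]
The families $Y_i$ are constant, so $\lambda(Y_i)=0$. Proposition \ref{key} with $q=1$ gives $\lambda(Y)=0$ in $H^1(B,\cO(kD))$. Hence the image of $c_\lambda$ in $H^1(R,\cO(kD_R))$ vanishes.

Represent $c_\lambda$ by a \v Cech cocycle $(f_{ab},\omega_a)$ of the complex $\Om_R^\bullet(\log\partial)$, with $df_{ab}=\omega_a-\omega_b$. We have just shown that $f_{ab}=g_a-g_b$ for local sections $g_a$ of $\cO(kD_R)$. The forms $\omega_a-dg_a$ glue to a closed section of $\Om^1_R(\log\partial)(kD_R)$. This is a moderate representative of $c_\lambda$. Now average it over the unitary group.
\end{proof}

An invariant closed form $\omega$ vanishes on vectors tangent to orbits. Indeed, its contraction with each element of $\mathfrak{gl}_n$ is constant, and these constants define a character of $\mathfrak{pgl}_n$.

\subsection{Additivity}
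Next we choose the representatives compatibly with direct sums.

\begin{lemma}\label{additive}
There are invariant moderate representatives $\omega_\alpha$ of $c_\lambda$ such that $\omega_{\alpha+\beta}$ pulls back to $\omega_\alpha+\omega_\beta$ on $\Rep_\alpha\times\Rep_\beta$, for all $\alpha,\beta$.
\end{lemma}

\begin{proof}
The solutions for modules of dimension at most $n$ form a finite-dimensional affine space. An inverse limit of nonempty such spaces is nonempty. So we may fix $n$. Call a component \emph{small} if its modules have dimension at most $n$, and choose a base point $Y_\alpha$ in each of the finitely many small components.

We claim that there is an integer $p$ such that every moderate function on a product of small components is a sum of functions, each involving at most $p$ factors. A nonconstant regular function has a pole along some arc. So we can choose finitely many arcs in each small component, of orders at most $d_0$, whose polar parts separate moderate functions modulo constants. Using the base points, decompose a moderate function on the product as $\sum_Ig_I$. Here $g_I$ involves only the factors in $I$, and vanishes when one of those coordinates is the base point. Each $g_I$ is moderate. If $g_I\ne0$, then on some product of the chosen arcs it contains a monomial $\prod_{i\in I}\tau_i^{-e_i}$ with all $e_i\ge1$. Substitute $\tau_i=z_i\tau$ with general constants $z_i$. We get a pole of order at least $|I|$, so $|I|\le kd_0$. This proves the claim, with $p=kd_0$.

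Take $m\gg p$. Let $\omega$ be given by Proposition \ref{moderate} on the component of $\bigoplus Y_\alpha^{\oplus m}$, the sum being over small $\alpha$. Pull it back to $\prod\Rep_\alpha^m$. It differs from the sum of its restrictions to the factors by the differential of a moderate function. So it is a sum of forms, each involving at most $p$ factors.

Now take families $Y^{(1)},\dots,Y^{(r)}$ in small components, over a common base. In $\bigoplus Y_\alpha^{\oplus m}$, replace $j_i$ copies of the appropriate base point by $Y^{(i)}$, and pull back $\omega$. By the above and the invariance of $\omega$ under permutations, the result is a polynomial in $j_1,\dots,j_r$ of degree at most $p$.

Apply this to the tautological family on $\Rep_\alpha$, and let $\omega_\alpha$ be the coefficient of $j$. It is invariant and moderate. It represents $c_\lambda$, because the value of the polynomial at $j$ represents $jc_\lambda$.

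To check additivity, let $Y',Y''$ be the tautological families on $\Rep_\alpha\times\Rep_\beta$. Up to a permutation, replacing $Y_{\alpha+\beta}$ by $Y'\oplus Y''$ is the same as making the three replacements
\[
Y_{\alpha+\beta}\rightsquigarrow Y_\alpha\oplus Y_\beta,\qquad Y_\alpha\rightsquigarrow Y',\qquad Y_\beta\rightsquigarrow Y''.
\]
So its linear coefficient is the sum of their linear coefficients. These are $0$, $\omega_\alpha$ and $\omega_\beta$.
\end{proof}

\subsection{From moderate forms to noncommutative forms}
The last step is a Liouville theorem, akin to those for free noncommutative functions \cite{KVV}. Let $\omega=(\omega_\alpha)$ be as in Lemma \ref{additive}, and put $l=N+k$.

\begin{lemma}\label{liouville}
Let $X$ be a module on $V$, and let $v\in V$, $w\in V^*$. If $wX(a)v=0$ for all $a\in A_{\le l}$, then $\omega(\xi^j_{v\ot w})=0$.
\end{lemma}

\begin{proof}
Put $\xi=\xi^j_{v\ot w}$. By Lemma \ref{lines}, $X+s\xi$ is a module for all $s$. The form $\omega$ pulls back to $f(s)\,ds$, with $f$ a polynomial.

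Choose a grading $V=V^0\oplus\dots\oplus V^{l+1}$ such that $V^0\oplus\dots\oplus V^i=X(A_{\le i})v$ for $i\le l$. Conjugate by the operator that acts on $V^i$ by $\tau^{-i}$. Each $X(x_i)$ acquires at most a simple pole, while $v\ot w$ is multiplied by $\tau^{l+1}$. So $\xi(x_i)$ becomes divisible by $\tau^{l+1-2N_0}$.

Put $s=\tau^{-(l+2-2N_0)}$. The conjugate of $X+s\xi$ is then an arc of order at most $1$. Since $\omega$ is invariant and vanishes along orbits, its pull-back to this arc is still $f(s)\,ds$. If $f\ne0$, this has a pole of order at least $l+3-2N_0>1+k$, contrary to moderation.
\end{proof}

Fix $j$. To each triple $(X,v,w)$ attach the pair
\[
\bigl(a\mapsto wX(a)v,\ \ \omega(\xi^j_{v\ot w})\bigr)\ \in\ (A_{\le l})^*\oplus\C .
\]
These pairs form a linear subspace. Indeed, we can scale $w$, and the direct sum of two triples gives the sum of the two pairs. For the latter, the diagonal blocks are handled by Lemma \ref{additive}. The off-diagonal blocks contribute nothing, as $\omega$ is invariant under the automorphisms that scale one summand.

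By Lemma \ref{liouville}, this subspace is the graph of a linear functional on a subspace of $(A_{\le l})^*$. So there is $a_j\in A_{\le l}$ such that $\omega(\xi^j_{v\ot w})=wX(a_j)v$ for all triples. By linearity, $\omega(\xi)=\sum_j\tr\bigl(X(a_j)\xi(x_j)\bigr)$ for every tangent vector $\xi$. That is,
\[
\omega=\tr\sum\nolimits_ja_j\,dx_j .
\]
Finally, $\omega$ vanishes on inner derivations. Hence $\sum_j[a_j,x_j]$ acts by zero on all modules, and so it is zero in $\bA$. This proves part (ii) of Theorem \ref{low}. \qed

\section{Special cases}

\subsection{Curves}
Let $A$ be the coordinate ring of a smooth affine curve $C$. Then $M$ is the stack of torsion sheaves on $C$, and $P_i=H^i(C)$ for $i=0,1$. Theorem \ref{main} recovers the known stable cohomology of this stack. In this case, Proposition \ref{moderate} amounts to the representability of $H^1(C)$ by forms with poles of bounded order at the punctures.

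\subsection{Complements of free loci}
Let $L_1,\dots,L_r$ be pairwise non-similar monic linear pencils in $x_1,\dots,x_g$. Assume that each is irreducible, that is, its coefficients generate the full matrix algebra. Let $A$ be obtained from the free algebra by inverting the $L_i$. Then $A$ is smooth, and
\[
\Rep_nA=\{X\in\Mat_n(\C)^g:\ \det L_i(X)\ne0\ \text{for all }i\}.
\]
By Helton, Klep and Vol\v ci\v c \cite{HKV}, the complement of the locus $\det f(X)=0$ has this form for any noncommutative polynomial $f$ with $f(0)\ne0$. They also show that, for large $n$, the $\det L_i(X)$ are distinct irreducible polynomials. So the classes of $\tr(L_i^{-1}dL_i)$ form a basis of $H^1(\Rep_nA)$ for large $n$. Hence $\dim P_0=1$ and $\dim P_1=r$.

\begin{corollary}
There is $\varepsilon>0$ such that, in degrees at most $\varepsilon n$, the algebra $H^*_{\GL_n}(\Rep_nA,\C)$ is freely generated by the Chern classes of the tautological bundle and the classes $\ch_{2j+1}(\tr L_i^{-1}dL_i)$, for $1\le i\le r$ and $j\ge0$.
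\end{corollary}

The topology of these sets is also the subject of a question of Pascoe \cite{Pa}.

\subsection{The hypotheses}
One has to pass to $\bA$. The Toeplitz algebra $A=\C\langle x,y\rangle/(yx-1)$ is smooth and has $\HP_1(A)=0$. However, $\bA=\C[x,x^{-1}]$, and $d\log\det X(x)$ is a nonzero class for every $n\ge1$.

Smoothness cannot be weakened to homological smoothness. Let $A$ be the group algebra of the integral Heisenberg group. Then $A=\bA$, and $\HP_0(A)$ is finite-dimensional by \cite{Bu}. On any module, the eigenvalues of the central generator are roots of unity. Their multiplicities are infinitely many linearly independent additive locally constant functions. So Theorem \ref{low}(i) fails for this algebra.

\end{document}
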